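\documentclass[12pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ee}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Fil}{\mathsf{Fil}}
\newcommand{\Fnc}{\mathsf{Fnc}}
\newcommand{\Dgm}{\mathsf{Dgm}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\dis}{\operatorname{dis}}
\newcommand{\define}[1]{\textbf{#1}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}
\newtheorem{rmk}[defn]{Remark}
\newtheorem{ex}[defn]{Example}

\title{Optimal Stability for Persistence Diagrams Over Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
McCleary and Patel assign a signed persistence diagram to every filtration over a finite metric lattice and prove it stable in an edit distance. We replace their distance between diagrams by the largest stable one, gaining an unbounded factor. We then prove that no stable distance, theirs included, dominates a multiple of the bottleneck distance on classical diagrams. This obstruction disappears when edits are surjective. The result is a metric on signed diagrams over all finite metric lattices that is bounded above by an interleaving distance, controls every one-parameter slice, and is strongly equivalent to the bottleneck distance over a chain.
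\end{abstract}

\section{Introduction}

A filtration of a finite simplicial complex $K$ over a totally ordered set is summarized by its persistence diagram. A small change in the filtration causes a small change in the diagram, as measured by the bottleneck distance $d_B$ \cite{CEH}. Patel \cite{Patel} recognized the diagram as a M\"obius inversion, and McCleary and Patel \cite{MP} used this to define diagrams, now with signed multiplicities, over any finite metric lattice. Their main theorem \cite[Theorem 8.4]{MP} says that the diagrams $\sigma$ and $\tau$ of two filtrations $F$ and $G$ of $K$ satisfy
\begin{equation}\label{eq:MP}
d_\Fnc(\sigma,\tau)\le d_{\Fil(K)}(F,G).
\end{equation}
Both sides are edit distances, obtained by minimizing the total distortion of a zigzag of lattice maps. They also state that $d_\Fnc$ is strongly equivalent to $d_B$ on classical diagrams \cite[Theorem 9.1]{MP}.

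Scoccola later found that $d_\Fnc$ was identically zero. The erratum \cite{Err} modifies the distance, keeps (\ref{eq:MP}), and proves a nonzero lower bound. Below, $d_\Fnc$ always means the modified distance. Call an extended pseudometric $D$ on persistence diagrams \emph{stable} if (\ref{eq:MP}) holds with $D$ on the left, for all $K$, $F$, $G$ and all homological degrees. We ask how large a stable distance can be, and whether one can recover the bottleneck distance.

\paragraph{Contributions}
We first strengthen (\ref{eq:MP}), with no added hypothesis, to
\[
d_\Fnc(\sigma,\tau)\le d_\Dgm(\sigma,\tau)\le d_{\Fil(K)}(F,G),
\]
where $d_\Dgm$ is the largest stable distance (Theorem \ref{thm:largest}). Its definition is simple. The point is that $d_\Dgm/d_\Fnc$ is unbounded, already on classical diagrams.

The statement one would like next is that some stable distance is equivalent to $d_B$ on classical diagrams. Theorem \ref{thm:obstruction} disproves it. Moreover, a stable distance that ignores the diagonal vanishes on every pair of diagrams of positive degree over a cubical grid. So no change to the category of diagrams alone can make both theorems of \cite{MP} true.

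We then show that requiring edits to be surjective is enough. We define an edit distance $d_\Pos$ by purely combinatorial conditions on diagrams. It ignores the diagonal and has the following properties.
\begin{itemize}
\item It vanishes only between isometric diagrams (Corollary \ref{cor:metric}), and it controls the bottleneck distance along every slice (Theorem \ref{thm:matching}).
\item It is at most an interleaving distance between the homologies of $F$ and $G$, for arbitrary lattices and possibly different complexes. It is at most $d_{\Fil(K)}$ for one-critical filtrations over the lattices that their grades generate (Theorem \ref{thm:main}).
\item Over a chain, $\frac12 d_B\le d_\Pos\le 3d_B$ (Theorem \ref{thm:bottleneck}). Over a cubical grid it lies, up to constants and a permutation of the axes, between the matching distance and the interleaving distance (Corollary \ref{cor:grid}).
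\end{itemize}
The constants do not depend on the lattice or on the number of edits. We do not know their best values. In particular, we do not know whether $d_B\le d_\Pos$.

\paragraph{Outline}
Earlier work is discussed in \S\ref{sec:earlier} and notation is set in \S\ref{sec:prelim}. The distance $d_\Dgm$ appears in \S\ref{sec:largest} and the obstruction in \S\ref{sec:obstruction}. We bound $d_\Pos$ from below in \S\ref{sec:pos} and from above in \S\ref{sec:stability}. Chains and grids are treated in \S\ref{sec:classical}.

\section{Earlier Work on Stability}\label{sec:earlier}

\paragraph{Edit Distances}
G\"ulen, M\'emoli, and Wan \cite{GMW1} insert a distance between the two sides of (\ref{eq:MP}), but it compares a finer, subspace-valued invariant. They also note that the approach of \cite{MP} remains valid if every intermediate diagram is non-negative and totally ordered \cite{GMW2}. Our lower bounds allow signed intermediate diagrams over arbitrary lattices. The idea of seeking the largest stable distance, and the use of surjective edits, come from the Reeb graph edit distance of Bauer, Landi, and M\'emoli \cite{BLM}.

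\paragraph{Interleavings}
G\"ulen and McCleary \cite{GM} describe interleavings as spans of surjective Galois connections, and Kim and Seong \cite{KS} express the interleaving distance over $\R^n$ as an edit distance. Our Lemma \ref{lem:span} adapts the construction of \cite{GM}, using a Kan extension as in \cite{BSN}. The new difficulty is to bound an edit distance on signed diagrams from below.

\paragraph{Signed Diagrams}
Over a fixed poset, Asashiba and Patel \cite{AP} prove stability for a metric on minimal projective resolutions. It uses the differentials, so it is not defined by the integer-valued diagram. The signed bottleneck dissimilarity of \cite{BOOS} fails the triangle inequality. The matching distance \cite{Cerri,Landi} depends only on the rank invariant, but it relies on the ambient space $\R^n$. On the negative side, the closest results are Scoccola's example \cite[Example 10.1]{Err} and Berkouk's vanishing theorems for additive invariants \cite{Berkouk}. Both work in groups, where negative classes are freely available. Theorem \ref{thm:obstruction} assumes no additivity and uses only diagrams of actual filtrations.

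\section{Preliminaries}\label{sec:prelim}

We recall the framework of \cite{MP,Err} and record two small lemmas.

\subsection{Lattices}

All lattices are finite. A \emph{lattice map} preserves $\bot$, $\top$, $\vee$, and $\wedge$. Any $\alpha:P\to Q$ that preserves $\bot$ and $\vee$ has a right adjoint $\alpha^\star(c):=\max\{a:\alpha(a)\le c\}$, characterized by $\alpha(a)\le c\iff a\le\alpha^\star(c)$.

Let $\bar P$ be the set of intervals $[a,b]$, $a\le b$, with the product order $\preceq$. The intervals $[a,a]$ form the \emph{diagonal}. An \emph{integral function} is a function $\sigma:\bar P\to\Z$, and $\delta_I$ is the indicator function of $I\in\bar P$. We write $\sigma\doteq\tau$ if $\sigma$ and $\tau$ agree off the diagonal. Put
\[
f_\sigma[a,b]:=\sum_{I\preceq[a,b]}\sigma(I),\qquad
r_\sigma[a,b]:=f_\sigma[a,\top]-f_\sigma[a,b]=\sum_{x\le a,\ y\not\le b}\sigma[x,y].
\]
Then $\sigma\mapsto f_\sigma$ is a bijection, whose inverse is M\"obius inversion. For a monotone map $\alpha$, the \emph{pushforward} $\alpha_\#\sigma$ assigns to $[c,d]$ the sum of $\sigma[x,y]$ over the intervals with $\alpha(x)=c$ and $\alpha(y)=d$. When $\alpha^\star$ exists, the adjunction gives
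\begin{equation}\label{eq:rota}
f_{\alpha_\#\sigma}[c,d]=f_\sigma[\alpha^\star c,\alpha^\star d],\qquad
r_{\alpha_\#\sigma}[c,d]=r_\sigma[\alpha^\star c,\alpha^\star d].
\end{equation}
This is a form of Rota's Galois connection theorem; see \cite{GM}.

\begin{lem}\label{lem:rank}
We have $r_\sigma=r_\tau$ if and only if $\sigma\doteq\tau$.
\end{lem}
\begin{proof}
The sum for $r_\sigma$ has no diagonal terms. Conversely, if $r_{\sigma-\tau}=0$, then $f_{\sigma-\tau}[a,b]=z(a)$ for some $z:P\to\Z$. The M\"obius inversion of $z$ on $P$, placed on the diagonal, has these same sums and hence equals $\sigma-\tau$.
\end{proof}

\subsection{Metric Lattices}

As in \cite{Err}, a \emph{metric lattice} carries an extended metric such that $d(a,b)$ and $d(b,c)$ are at most $d(a,c)$ whenever $a\le b\le c$. With the convention $|\infty-\infty|=0$, the \emph{distortion} of $R\subseteq P\times Q$ is
\[
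\dis R:=\max_{(p,q),(p',q')\in R}\big|d_P(p,p')-d_Q(q,q')\big|.
\]
The distortion $\|\alpha\|$ of a lattice map is that of its graph. A \emph{correspondence} is a sublattice $R\subseteq P\times Q$ whose projections $\pi_1,\pi_2$ are onto. We give it the average of the two metrics, so that $\|\pi_1\|,\|\pi_2\|\le\frac12\dis R$. Define monotone maps
\[
\phi(p):=\max\{q:(p,q)\in R\},\qquad \psi(q):=\max\{p:(p,q)\in R\}.
\]
Then $\pi_1^\star(p)=(p,\phi p)$ and $\pi_2^\star(q)=(\psi q,q)$. Also $p\le\psi\phi p$ and $q\le\phi\psi q$.

A \emph{path} is a sequence $P_0\leftrightarrow P_1\leftrightarrow\cdots\leftrightarrow P_m$ of lattice maps, each pointing either way. Its \emph{length} is the sum of their distortions. A \emph{thread} is a tuple $\ell\in\prod_tP_t$ whose consecutive entries are related by these maps. The \emph{relation} of the path is the set of pairs $(\ell_0,\ell_m)$ over all threads $\ell$.

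\begin{lem}\label{lem:threads}
The relation of a path is a sublattice containing $\bot$ and $\top$, and its distortion is at most the length. If every map is surjective, then every element of every $P_t$ lies on a thread, so the relation is a correspondence.
\end{lem}
\begin{proof}
The threads form a sublattice of $\prod_tP_t$ containing $\bot$ and $\top$. The distance between two threads changes at each step by at most the distortion of that step. If the maps are surjective, extend a given element in both directions by taking images and choosing preimages.
\end{proof}

\subsection{Persistence Diagrams}

A \emph{filtration} $F$ of $K$ over $P$ is a monotone map from $P$ to the subcomplexes of $K$ with $F(\top)=K$. Fix a field and a degree $i$. Let $Z(a)$ and $B(a)$ be the spaces of $i$-cycles and $i$-boundaries of $F(a)$, except that $B(\top):=Z(\top)$. The $i$-th \emph{persistence diagram} of $F$ is the integral function $\sigma$ with
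\[
f_\sigma[a,b]=\dim\big(Z(a)\cap B(b)\big).
\]

A morphism $F\to G$ in $\Fil(K)$ is a lattice map with $G=F\circ\alpha^\star$. The objects of $\Fnc$ are the integral functions $\sigma$ with $f_\sigma$ monotone, and a morphism $\sigma\to\tau$ is a lattice map with $\alpha_\#\sigma=\tau$. By (\ref{eq:rota}), a morphism of filtrations is also a morphism between their diagrams. In each category we consider, the \emph{edit distance} is the infimum of the lengths of paths of morphisms.

\begin{ex}\label{ex:simplices}
Let $i\ge1$, let $S$ be a finite set, and let $K_S$ be a disjoint union of $(i+1)$-simplices indexed by $S$. Given $p:S\to\bar P$, define a filtration $E_p$ of $K_S$ as follows. If $p(s)=[a,b]$, the proper faces of simplex $s$ enter at $a$ and the simplex itself enters at $b$. The $i$-th diagram of $E_p$ is $[p]:=\sum_s\delta_{p(s)}$.
\end{ex}

A \emph{classical diagram} is an integral function over a finite subset of $\R$ that is non-negative off the diagonal. Its off-diagonal intervals, with multiplicity, are its \emph{bars}. The bottleneck distance $d_B$ is the least $\ee$ for which the bars can be partially matched so that matched endpoints differ by at most $\ee$ and unmatched bars have length at most $2\ee$. The version in \cite{MP} is at least as large, so our counterexamples apply to it too.

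\section{The Largest Stable Distance}\label{sec:largest}

A path in $\Fnc$ may pass through functions that come from no filtration. We begin by excluding these.

\begin{defn}
Let $\Dgm$ be the full subcategory of $\Fnc$ on the persistence diagrams of filtrations, over all complexes and degrees. Let $d_\Dgm$ be its edit distance.
\end{defn}

\begin{thm}\label{thm:largest}
The distance $d_\Dgm$ is stable, and every stable $D$ satisfies $D\le d_\Dgm$. For every $n\ge1$ there are classical diagrams $\sigma,\tau$ with
\[
d_\Fnc(\sigma,\tau)\le1,\qquad d_\Dgm(\sigma,\tau)\ge n,\qquad d_B(\sigma,\tau)\ge n.
\]
\end{thm}
\begin{proof}
A path in $\Fil(K)$ gives a path in $\Dgm$ of the same length, so $d_\Dgm$ is stable. Let $\alpha:\sigma\to\tau$ be a morphism in $\Dgm$, with $\sigma$ the diagram of $F$. Then $\tau$ is the diagram of $F\circ\alpha^\star$, so a stable $D$ has $D(\sigma,\tau)\le\|\alpha\|$. The triangle inequality gives $D\le d_\Dgm$.

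Now let $P=\{0,1,\dots,3n\}$ and
\[
\sigma:=\delta_{[n,2n]}+\sum_{b=2n+1}^{3n}\delta_{[0,b]},\qquad
\tau:=\delta_{[n,3n]}+\sum_{b=2n}^{3n-1}\delta_{[0,b]}.
\]
Both lie in $\Dgm$ by Example \ref{ex:simplices}. The bar $[n,3n]$ forces $d_B\ge n$.

Let $T(a)=\min\{a+1,3n\}$. For $a\ge n$, both $f_\sigma[a,b]$ and $f_\tau[a,b]$ equal $(b-2n+1)_+$. For $a<n$, they equal $(b-2n)_+$ and $(Tb-2n)_+$, respectively. Hence $f_\sigma[a,b]\le f_\tau[a,b]\le f_\sigma[Ta,Tb]$. On the correspondence $R=\{(p,q):q\le p\le q+1\}$, define $\theta$ by the monotone function
\[
f_\theta\big[(a,a'),(b,b')\big]:=\min\{f_\sigma[a,b],f_\tau[a',b']\}.
\]
Since $\pi_1^\star(p)=(p,p)$ and $\pi_2^\star(q)=(Tq,q)$, Equation (\ref{eq:rota}) shows that $\theta$ pushes forward to $\sigma$ and to $\tau$. So $d_\Fnc(\sigma,\tau)\le\dis R=1$.

Suppose $\sigma=\sigma_0\leftrightarrow\cdots\leftrightarrow\sigma_m=\tau$ is a path in $\Dgm$ of length less than $n$. Start with $(a_0,a_0',b_0)=(0,n,2n)$. Carry this triple along the path, applying $\alpha$ at a forward arrow $\alpha$ and $\beta^\star$ at a backward arrow $\beta$. Each step raises the distance from $\bot$ by at most its distortion; for a backward arrow this uses $\beta\beta^\star(x)\le x$. Thus $a_m<n$ and $b_m<3n$. Put
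\[
z_t:=f_{\sigma_t}[a_t,\top],\qquad w_t:=f_{\sigma_t}[a_t',b_t]-f_{\sigma_t}[a_t,b_t].
\]
By (\ref{eq:rota}), a backward step changes neither number. A forward step amounts to replacing each entry $x$ of the triple by $\alpha^\star\alpha(x)\ge x$ inside $P_t$. So $z_t$ never decreases, and it is constant because $z_0=z_m=n$.

In a filtration realizing $\sigma_t$, the replacement therefore leaves $Z(a_t)$ unchanged, while $Z(a_t')$ and $B(b_t)$ can only grow. Since $w_t$ is the dimension of the image of $Z(a_t')\cap B(b_t)$ modulo $Z(a_t)$, it never decreases. But $w_0=1$, and $w_m=0$ because $b_m<3n$. This contradiction gives $d_\Dgm(\sigma,\tau)\ge n$.
\end{proof}

In particular, the lower bound in \cite[Theorem 9.1]{MP} fails for the distance of \cite{Err}. The example is analogous to the known gap between the erosion and bottleneck distances \cite{AN}.

\section{An Obstruction}\label{sec:obstruction}

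The last proof suggests that $d_\Dgm$ might dominate $d_B$. This section shows that it does not. Fix $i\ge1$, and let $C=\{0,\dots,N\}^n$ with the product order and the sup metric.

\begin{thm}\label{thm:obstruction}
Let $\sigma$ and $\tau$ be the $i$-th diagrams of any two filtrations over $C$. There are non-negative functions $\Delta^+$ and $\Delta^-$, supported on the diagonal, with
\[
d_\Dgm(\sigma+\Delta^+,\tau+\Delta^-)\le4.
\]
Consequently, the following hold for every stable $D$.
\begin{enumerate}
\item There is no $c>0$ such that $D\ge c\,d_B$ on all classical diagrams in $\Dgm$ with bottom element $0$.
\item If $D$ vanishes on all pairs that agree off the diagonal, then $D(\sigma,\tau)=0$.
\end{enumerate}
\end{thm}

The proof builds two filtrations with the same diagram, one close to the start of a deformation and the other close to its end.

\begin{defn}
A \define{motion} is a sequence $p_0,\dots,p_m:S\to\bar C$, where $S$ is a finite set of labels. It is \define{decreasing} if $p_k(s)\preceq p_j(s)$ for all $s$ and $j\le k$. It is \define{almost decreasing} if $p_k(s)\preceq p_j(s)+\one$ instead, where $\one$ adds $1$ to each coordinate of both endpoints. It is \define{almost increasing} if its time reversal is almost decreasing.

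Motions $p$ and $q$ are \define{twins} if $p$ is almost decreasing, $q$ is almost increasing, $[p_j]=[q_j]$ for all $j$, and for all $j<m$ the multisets $\{(p_j(s),p_{j+1}(s))\}_s$ and $\{(q_j(s),q_{j+1}(s))\}_s$ are equal.
\end{defn}

\begin{lem}\label{lem:twins}
If $p$ and $q$ are twins and $\sigma$ is the $i$-th diagram of a filtration $F$ over $C$, then $d_\Dgm(\sigma+[p_0],\sigma+[p_m])\le2$.
\end{lem}
\begin{proof}
Fix $\eta>0$. Let $\J$ be a family of nonempty sets of consecutive integers in $\{0,\dots,m\}$, closed under convex hulls of unions and under nonempty intersections. Let $C[\J]$ be $C\times\J$ with a new top element $\infty$, where $(c,J)\le(c',J')$ if $c\le c'$ and $J\supseteq J'$. This is a lattice. The meet is $(c\wedge c',\mathrm{hull}(J\cup J'))$. The join is $(c\vee c',J\cap J')$, or $\infty$ if $J\cap J'$ is empty.

Define $\rho:C[\J]\to C$ by $\rho(c,J)=c$ and $\rho(\infty)=\top$, and set $d(x,y)=d_C(\rho x,\rho y)+\eta$ for $x\ne y$. As $\rho$ is monotone, $C[\J]$ is a metric lattice. If $F$ filters $K$, filter $K':=K\sqcup K_S$ by $W_p(\infty):=K'$ and
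\[
W_p(c,J):=\begin{cases}F(c)\sqcup\bigcap_{j\in J}E_{p_j}(c)&\text{if }|J|\le2,\\ F(c)&\text{if }|J|\ge3.\end{cases}
\]
Let $\J_j$ consist of all nonempty sets of consecutive integers in $\{j,\dots,m\}$.

\emph{Step 1: $W_p$ and $W_q$ have the same diagram over $C[\J_0]$.}
Let $x\le y$. We compare $\dim(Z(x)\cap B(y))$ for the two filtrations. The case $x=\infty$ is clear, so let $x=(c,J)$. If $|J|\ge3$, only $F$ contributes. If $|J|\le2$, some permutation of $S$ carries $p_j$ to $q_j$ for all $j\in J$ at once. Either $y=\infty$ or $y=(c',J')$ with $J'\subseteq J$. So the induced automorphism of $K'$ carries $W_p(x)$ and $W_p(y)$ to $W_q(x)$ and $W_q(y)$, and the dimensions agree.

\emph{Step 2: if $p$ is decreasing, then $d_{\Fil(K')}(W_p,F\sqcup E_{p_m})\le(m+1)\eta$.}
For $j<m$, let $\J_j'$ be $\J_j$ with the member $\{j\}$ removed. Consider
\[
C[\J_j]\xleftarrow{\ \iota\ }C[\J_j']\xrightarrow{\ \beta\ }C[\J_{j+1}],
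\]
where $\iota$ is the inclusion, $\beta(c,J)=(c,J\setminus\{j\})$, and $\beta(\infty)=\infty$. Every member of $\J_j'$ that contains $j$ also contains $j+1$. Hence both are lattice maps, with $\|\iota\|=0$ and $\|\beta\|\le\eta$.

The adjoint $\beta^\star$ is the inclusion, so $\beta$ is a morphism between the filtrations $W_p$. The adjoint $\iota^\star$ sends $(c,\{j\})$ to $(c,\{j,j+1\})$ and fixes everything else. Since $p$ is decreasing, $E_{p_j}(c)\subseteq E_{p_{j+1}}(c)$, so $W_p$ takes the same value at these two elements. Thus $\iota$ is a morphism too. Finally, $\rho:C[\J_m]\to C$ is a morphism from $W_p$ to $F\sqcup E_{p_m}$ with $\|\rho\|\le\eta$. Concatenating these morphisms proves the claim.

\emph{Step 3: if $p$ is almost decreasing, then $d_{\Fil(K')}(W_p,F\sqcup E_{p_m})\le1+(m+3)\eta$.}
Put $\hat p_j:=\bigvee_{k\ge j}p_k$. This motion is decreasing, $\hat p_m=p_m$, and $p_j\preceq\hat p_j\preceq p_j+\one$. So $(p,\hat p)$ is a motion in the correspondence $R=\{(c,c'):c\le c'\le c+\one\}$, and $\dis R\le1$. Apply the construction above to $R$, to this motion, and to the filtration $F\circ\pi_1$. We get a filtration $\widetilde W$ over $R[\J_0]$.

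For $k=1,2$, the projection $\pi_k$ induces a lattice map $R[\J_0]\to C[\J_0]$. Its distortion is at most $\frac12+\eta$, and its right adjoint is $(c,J)\mapsto(\pi_k^\star c,J)$. We have $\pi_1\pi_k^\star(c)=c$ for both $k$, because $\pi_2^\star(c)=(c,c)$. By adjunction, $E_{(p_j,\hat p_j)}\circ\pi_k^\star$ is $E_{p_j}$ for $k=1$ and $E_{\hat p_j}$ for $k=2$. So the two maps are morphisms $W_p\leftarrow\widetilde W\to W_{\hat p}$. Apply Step 2 to $\hat p$.

To finish, note that time reversal is an isometric automorphism of $C[\J_0]$. Step 3 therefore also gives $d_{\Fil(K')}(W_q,F\sqcup E_{q_0})\le1+(m+3)\eta$. By Step 1 and stability,
\[
d_\Dgm(\sigma+[q_0],\sigma+[p_m])\le2+2(m+3)\eta.
\]
Use $[q_0]=[p_0]$ and let $\eta\to0$.
\end{proof}

The \emph{size} of $[a,b]\in\bar C$ is $\|b-a\|_1$. A \emph{unit step} changes one coordinate of one endpoint by $1$.

\begin{lem}\label{lem:tournament}
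For every $I\in\bar C$ there are twins $p,q$ such that $[p_0]$ is supported on the diagonal and $[p_m]-\delta_I$ is supported on intervals of smaller size than $I$.
\end{lem}
\begin{proof}
We first run a knockout tournament. By induction on the size $m$ of $I$, we build twins with $m$ steps that start on the diagonal and end on intervals of size at most $m$. In $p$, one label, the \emph{winner}, never moves up and ends at $I$. Every other label never moves up, except for at most one unit step. The same holds in $q$ with up and down exchanged. These conditions make $p$ almost decreasing and $q$ almost increasing.

For $m=0$, use a single label. For $I=[a,b]$ with $m>0$, choose $a'\le b$ covering $a$, and $b'\ge a$ covered by $b$. Take the disjoint union of the twins for $[a',b]$ and for $[a,b']$. In both motions, append a step in which the two winners move to $I$ and all other labels stay. The two new multisets of moves are equal. In $p$, the new winner is the label coming down from $[a',b]$. In $q$, it is the label coming up from $[a,b']$. In each motion, the loser has just made its only step in the wrong direction. This completes the induction.

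Now we prove the lemma. If $I$ is diagonal, use a single label. Otherwise take the twins just built for $[a',b]$, and in both motions append a step moving only the winner to $I$. In $q$, this is the winner's only step in the wrong direction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obstruction}]
The functions $[p_m]$ of Lemma \ref{lem:tournament}, one for each $I$, are unitriangular with respect to size. So they form a basis of the group of integral functions on $\bar C$. Write $\tau-\sigma=\gamma^+-\gamma^-$, where $\gamma^\pm$ are non-negative integer combinations of this basis. Twins may be lengthened by standing still, and disjoint unions of twins are twins. Hence $\gamma^\pm$ is the end of a pair of twins that starts at some non-negative diagonal function $\Delta^\pm$. By Lemma \ref{lem:twins},
\[
d_\Dgm(\sigma+\Delta^+,\sigma+\gamma^+)\le2,\qquad d_\Dgm(\tau+\Delta^-,\tau+\gamma^-)\le2.
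\]
Since $\sigma+\gamma^+=\tau+\gamma^-$, the first assertion follows.

Recall that $D\le d_\Dgm$. For (1), take $n=1$, $\sigma=\delta_{[0,N]}$, and $\tau=\delta_{[0,0]}$. The padded diagrams have $d_B=N/2$ and $D\le4$. For (2), include $C$ in its subdivision of mesh $1/k$. This lattice map has distortion zero. The first assertion, rescaled, gives $D(\sigma,\tau)\le4/k$ for every $k$.
\end{proof}

\begin{rmk}
The only non-surjective maps in Lemma \ref{lem:twins} are the inclusions $\iota$. Each is isometric with $\eta$-dense image. So the obstruction persists if an edit is also charged for the Hausdorff distance between its image and its target.
\end{rmk}

\section{Slice-Positive Functions}\label{sec:pos}

We now forbid non-surjective edits and return to ignoring the diagonal.

\begin{defn}
A \define{slice} of $P$ is a function $\lambda:P\to\R$ with $\lambda(a\vee b)=\max\{\lambda(a),\lambda(b)\}$. An integral function $\sigma$ is \define{slice-positive} if $\lambda_\#\sigma$ is a classical diagram for every slice $\lambda$. The objects of $\Pos$ are the slice-positive functions over metric lattices. A morphism $\sigma\to\tau$ is a surjective lattice map with $\alpha_\#\sigma\doteq\tau$. Let $d_\Pos$ be the edit distance.
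\end{defn}

Slice-positive functions may take negative values. We show in \S\ref{sec:stability} that they include all persistence diagrams.

One would like to follow a single slice along a path and add up the bottleneck distances. However, a slice of $P$ need not descend along a map $P\to Q$, and the distortion of the map does not bound the error. Instead we follow two integer-valued slices, one from each end of the path, and show that a certain count is monotone. This plays the role of the Box Lemma of \cite{CEH}.

Fix a set $A\subseteq\{(k,l)\in\Z^2:l\ge k+2\}$. For integer-valued slices $v\le u\le v+1$, let $\nu(\sigma;u,v)$ be the sum of $\sigma[x,y]$ over those intervals for which some $(k,l)\in A$ satisfies
\begin{equation}\label{eq:window}
u(x)\le k\le v(x)+1\qquad\text{and}\qquad u(y)\le l\le v(y)+1.
\end{equation}
Such an interval has $u(x)<v(y)$, hence $u(x)<u(y)$ and $v(x)<v(y)$. In particular it is off the diagonal. So for a morphism $\alpha:\sigma\to\tau$ of $\Pos$,
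\begin{equation}\label{eq:transport}
\nu(\tau;u,v)=\nu(\sigma;u\circ\alpha,v\circ\alpha).
\end{equation}

\begin{lem}\label{lem:three}
Let $\sigma$ be slice-positive and let $g_1\le g_2\le g_3\le g_1+1$ be integer-valued slices. Then $\nu(\sigma;g_3,g_1)$ is at most both $\nu(\sigma;g_2,g_1)$ and $\nu(\sigma;g_3,g_2)$.
\end{lem}
\begin{proof}
The triple $(g_1,g_2,g_3)$ takes values of the form $(k,k,k)$, $(k,k,k+1)$, or $(k,k+1,k+1)$. These values are totally ordered coordinatewise. Hence $g:=g_1+g_2+g_3$ is a slice, and it determines the triple. Each of the three counts is therefore a sum of off-diagonal values of $g_\#\sigma$, which are non-negative. Lowering $u$ or raising $v$ weakens (\ref{eq:window}) and so only adds terms.
\end{proof}

\begin{prop}\label{prop:count}
Let $R\subseteq P\times Q$ be the relation of a path in $\Pos$ from $\sigma$ to $\tau$. Let $u:P\to\Z$ and $v:Q\to\Z$ be slices with $v(q)\le u(p)\le v(q)+1$ for all $(p,q)\in R$. Put $u'(q):=\min\{u(p):(p,q)\in R\}$. Then
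\[
\sum_{(k,l)\in A}u_\#\sigma[k,l]\ \le\ \nu(\tau;u',v)\ \le\ \nu(\tau;v,v).
\]
\end{prop}
\begin{proof}
Let the path be $\sigma_0\leftrightarrow\cdots\leftrightarrow\sigma_m$, over lattices $P_t$. For $x\in P_t$, define
\[
u_t(x):=\min\{u(\ell_0):\ell_t=x\},\qquad v_t(x):=\min\{v(\ell_m):\ell_t=x\},
\]
where $\ell$ ranges over threads. By Lemma \ref{lem:threads}, $\ell\mapsto\ell_t$ is a surjective lattice map. So there is a least thread $\ell^x$ through $x$, and it attains both minima. The map $x\mapsto\ell^x$ is left adjoint to $\ell\mapsto\ell_t$ and thus preserves joins. Hence $u_t$ and $v_t$ are slices, and $v_t\le u_t\le v_t+1$. Note that $u_0=u$, $u_m=u'$, and $v_m=v$. We claim that $\nu_t:=\nu(\sigma_t;u_t,v_t)$ never decreases.

Consider a forward arrow $\alpha:P_t\to P_{t+1}$. A thread through $x$ passes through $\alpha(x)$, so $u_{t+1}\alpha\le u_t$ and $v_{t+1}\alpha\le v_t$. The part after $t$ of any thread through $\alpha(x)$ can be attached to the part up to $t$ of a thread through $x$. So in fact $v_{t+1}\alpha=v_t$. On $P_t$ we obtain
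\[
v_t\le u_{t+1}\alpha\le u_t\le v_t+1.
\]
Lemma \ref{lem:three} and (\ref{eq:transport}) give $\nu_t\le\nu(\sigma_t;u_{t+1}\alpha,v_t)=\nu_{t+1}$.

For a backward arrow $\beta:P_{t+1}\to P_t$, the same argument gives $u_t\beta=u_{t+1}$ and $v_t\beta\le v_{t+1}$. On $P_{t+1}$ we obtain
\[
v_t\beta\le v_{t+1}\le u_{t+1}\le v_t\beta+1,
\]
and so $\nu_t=\nu(\sigma_{t+1};u_{t+1},v_t\beta)\le\nu_{t+1}$. This proves the claim.

The sum in the statement equals $\nu(\sigma;u,u-1)$. Lemma \ref{lem:three} for the triple $(u-1,v_0,u)$ bounds it by $\nu_0$. Finally, $\nu_m=\nu(\tau;u',v)\le\nu(\tau;v,v)$ by the same lemma for $(v,v,u')$.
\end{proof}

To pass from counts to matchings we use Hall's theorem, as in \cite{Bjerkevik}, together with the theorem of Mendelsohn and Dulmage \cite{MD}. Combined, they say the following. Mark some vertices of a finite bipartite graph. Suppose that every set of marked vertices on one side has at least as many neighbors as elements, and that this holds for both sides. Then one matching covers all marked vertices.

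\begin{thm}[Matching]\label{thm:matching}
Let $R\subseteq P\times Q$ be the relation of a path in $\Pos$ from $\sigma$ to $\tau$. Then for all slices $\lambda$ of $P$ and $\mu$ of $Q$,
\[
d_B(\lambda_\#\sigma,\mu_\#\tau)\le3\max_{(p,q)\in R}|\lambda(p)-\mu(q)|.
\]
\end{thm}
\begin{proof}
Let $\ee>0$ be at least the maximum. The slices $u:=\lceil\lambda/2\ee\rceil$ and $v:=\lceil(\mu-\ee)/2\ee\rceil$ satisfy the hypothesis of Proposition \ref{prop:count}. Join a bar of $\lambda_\#\sigma$ to a bar of $\mu_\#\tau$ if their corresponding endpoints differ by at most $3\ee$. Mark the bars of length at least $4\ee$.

Let $X$ be a set of marked bars of $\lambda_\#\sigma$. Let $A$ consist of the pairs $(\lceil s/2\ee\rceil,\lceil t/2\ee\rceil)$ for $[s,t]\in X$. The entries of each pair differ by at least $2$, so
\[
|X|\le\sum_{(k,l)\in A}u_\#\sigma[k,l]\le\nu(\tau;v,v).
\]
The right side counts bars of $\mu_\#\tau$. If $\lceil s/2\ee\rceil=k$ and $v(x)\le k\le v(x)+1$, then
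\[
(2k-2)\ee<s\le2k\ee\qquad\text{and}\qquad(2k-3)\ee<\mu(x)\le(2k+1)\ee,
\]
so $|s-\mu(x)|<3\ee$. Thus every counted bar is a neighbor of $X$. Reversing the path gives the same condition on the other side. Hence one matching covers all marked bars, and $d_B\le3\ee$.
\end{proof}

\begin{cor}\label{cor:metric}
We have $d_\Pos(\sigma,\tau)=0$ if and only if there is an isometric lattice isomorphism $\alpha$ with $\alpha_\#\sigma\doteq\tau$.
\end{cor}
\begin{proof}
Such an $\alpha$ is a morphism of distortion zero. Conversely, there are only finitely many correspondences between $P$ and $Q$, so the relation of a short enough path has distortion zero. It is then the graph of an isometric isomorphism $\alpha$. Given $a\le b$ in $Q$, let $\mu$ be $0$ on $\{x\le a\}$, $1$ on the rest of $\{x\le b\}$, and $2$ elsewhere. This is a slice, and $\mu_\#\theta[0,2]=r_\theta[a,b]$ for every $\theta$. Theorem \ref{thm:matching} with $\lambda=\mu\circ\alpha$ gives $r_{\alpha_\#\sigma}[a,b]=r_\tau[a,b]$. Now apply Lemma \ref{lem:rank}.
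\end{proof}

\section{Stability}\label{sec:stability}

We turn to upper bounds. A \emph{module} over $P$ is a functor from $P$ to finite-dimensional vector spaces. If $M(\top)=0$, let $\sigma_M$ be the M\"obius inversion of $[a,b]\mapsto\dim\ker M(a\le b)$. Then $r_{\sigma_M}[a,b]$ is the rank of $M(a\le b)$. By (\ref{eq:rota}) and Lemma \ref{lem:rank},
\begin{equation}\label{eq:module}
\alpha_\#\sigma_M\doteq\sigma_{M\circ\alpha^\star}.
\end{equation}
Apply this to a slice, viewed as a map onto its image. A module over a chain that vanishes at the top is a sum of interval modules $[a,b)$, and their multiplicities are the off-diagonal values of its diagram. So $\sigma_M$ is slice-positive.

For a filtration $F$, let $M$ be the quotient of $H_iF$ by its submodule concentrated at $\top$. The $i$-th diagram $\sigma$ of $F$ has $r_\sigma=r_{\sigma_M}$. Hence $\sigma\doteq\sigma_M$, and $\sigma$ is an object of $\Pos$.

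\begin{defn}
Let $R\subseteq P\times Q$ be a correspondence with maps $\phi$ and $\psi$. Modules $M$ over $P$ and $M'$ over $Q$ are \define{$R$-interleaved} if there are natural transformations $M\to M'\circ\phi$ and $M'\to M\circ\psi$ whose composites are the structure maps $M(p\le\psi\phi p)$ and $M'(q\le\phi\psi q)$. Let $d_I(M,M')$ be the least distortion of such an $R$, or $\infty$ if there is none.
\end{defn}

\begin{lem}\label{lem:span}
If $M$ and $M'$ vanish at $\top$, then $d_\Pos(\sigma_M,\sigma_{M'})\le d_I(M,M')$.
\end{lem}
\begin{proof}
Suppose they are $R$-interleaved. Map $P\sqcup Q$ to $R$ by $\pi_1^\star$ and $\pi_2^\star$, and pull back the order of $R$. This preorder restricts to the given orders on $P$ and $Q$. For $p\in P$ and $q\in Q$, we have $p\le q$ exactly when $\phi p\le q$, and $q\le p$ exactly when $\psi q\le p$. Assign to these relations the maps $M(p)\to M'(\phi p)\to M'(q)$ and $M'(q)\to M(\psi q)\to M(p)$. By naturality and the interleaving identities, this defines a functor on $P\sqcup Q$ extending $M$ and $M'$.

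Let $W$ be its left Kan extension to $R$. A pointwise Kan extension along a fully faithful functor restricts to the original functor, up to isomorphism \cite[X.3]{MacLane}. So $W\circ\pi_1^\star\cong M$ and $W\circ\pi_2^\star\cong M'$, and in particular $W(\top)=0$. By (\ref{eq:module}), the projections form a path $\sigma_M\leftarrow\sigma_W\to\sigma_{M'}$ in $\Pos$ of length at most $\dis R$.
\end{proof}

\begin{defn}
The \define{grade} of a simplex $s$ is $\operatorname{gr}_F(s):=\bigwedge\{a:s\in F(a)\}$. The filtration $F$ is \define{one-critical} if $s\in F(\operatorname{gr}_F(s))$ for all $s$. It is \define{reduced} if, in addition, the grades together with $\bot$ and $\top$ generate its lattice.
\end{defn}

Every one-critical filtration is at edit distance zero from a reduced one, namely its restriction to the sublattice so generated.

\begin{thm}[Stability]\label{thm:main}
Let $F$ and $G$ be filtrations of any two finite complexes over any two metric lattices, with $i$-th diagrams $\sigma$ and $\tau$. Then
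\[
d_\Pos(\sigma,\tau)\le d_I(H_iF,H_iG).
\]
If both filter the same complex $K$, the right side is at most the length of any path of surjective morphisms between them. If moreover both are reduced, then
\[
d_\Pos(\sigma,\tau)\le d_I(H_iF,H_iG)\le d_{\Fil(K)}(F,G).
\]
\end{thm}
\begin{proof}
Since $\phi$ and $\psi$ preserve $\top$, an $R$-interleaving descends to the quotients by the submodules concentrated at $\top$. So the first inequality follows from Lemma \ref{lem:span}.

Let $R$ be the relation of a path from $F$ to $G$. In the two remaining cases we show that $R$ is a correspondence with $F(p)\subseteq G(\phi p)$ for all $p$. By symmetry $G(q)\subseteq F(\psi q)$. These inclusions induce an $R$-interleaving on homology, and Lemma \ref{lem:threads} completes the proof.

Suppose the morphisms are surjective, so that $R$ is a correspondence. Starting from $p$, apply $\alpha$ at each forward arrow and $\beta^\star$ at each backward arrow. This gives a thread, because $\beta\beta^\star$ is the identity. The subcomplex never shrinks along it. Hence $F(p)\subseteq G(q)\subseteq G(\phi p)$ for some $(p,q)\in R$.

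Suppose instead that $F$ and $G$ are reduced and the path is arbitrary. For a morphism $\alpha:F'\to G'$, the set $\{c:s\in G'(c)\}$ is the up-set generated by $\alpha(\{a:s\in F'(a)\})$. Since $\alpha$ preserves meets, $\operatorname{gr}_{G'}(s)=\alpha(\operatorname{gr}_{F'}(s))$. So the grades of each simplex form a thread. The grades generate both end lattices, so $R$ is a correspondence. If $s\in F(p)$, then $\operatorname{gr}_G(s)\le\phi(\operatorname{gr}_F(s))\le\phi(p)$, and so $s\in G(\phi p)$.
\end{proof}

\section{Classical Persistent Homology}\label{sec:classical}

We finish by comparing $d_\Pos$ with the usual distances. Paths may still run through arbitrary metric lattices and signed functions.

\subsection{Bottleneck Distance}

\begin{thm}\label{thm:bottleneck}
Let $\sigma$ and $\tau$ be classical diagrams over finite sets $P,Q\subseteq\R$ with least element $0$. Then $\frac12d_B(\sigma,\tau)\le d_\Pos(\sigma,\tau)$. If $P=Q$, then also $d_\Pos(\sigma,\tau)\le3d_B(\sigma,\tau)$.
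\end{thm}
\begin{proof}
Let $R$ be the relation of a path of length at most $\ee>0$. For $(p,q)\in R$, comparison with $(0,0)$ gives $|p-q|\le\ee$, and comparison with $(\psi q,q)$ gives $0\le\psi q-p\le\ee$. So Proposition \ref{prop:count} applies to $u(p):=\lceil p/\ee\rceil$ and $v(q):=u(\psi q)-1$.

Suppose $u'(q)\le k\le v(q)+1$. Then $q$ is related to one point at most $k\ee$ and to one point greater than $(k-1)\ee$. Hence $(k-2)\ee<q\le(k+1)\ee$, and $q$ is within $2\ee$ of every $p$ with $u(p)=k$. Now repeat the proof of Theorem \ref{thm:matching}. Join bars within $2\ee$ of each other, mark those of length at least $2\ee$, and use the count $\nu(\tau;u',v)$. This gives $d_B\le2\ee$.

For the upper bound, take a partial matching that realizes $\ee=d_B(\sigma,\tau)$. The set $R=\{(p,q):-\ee\le q-p\le2\ee\}$ is a correspondence with $\dis R\le3\ee$. Let $\theta$ count the following intervals of $R$:
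\begin{itemize}
\item $[(a,c),(b,d)]$ for each matched pair $[a,b]$, $[c,d]$;
\item $[(a,b),(b,b)]$ for each unmatched bar $[a,b]$ of $\sigma$;
\item $[(c,c),(c,d)]$ for each unmatched bar $[c,d]$ of $\tau$.
\end{itemize}
Then $\theta\ge0$, and the projections form a path $\sigma\leftarrow\theta\to\tau$ in $\Pos$ of length at most $3\ee$.
\end{proof}

\subsection{Matching Distance}

Let $C=\{0,\dots,N\}^n$ with the sup metric. For slice-positive $\sigma$ and $\tau$ over $C$, put
\[
d_{\mathrm{match}}(\sigma,\tau):=\sup_\lambda d_B(\lambda_\#\sigma,\lambda_\#\tau),
\]
where $\lambda$ ranges over all $1$-Lipschitz slices. The usual matching distance \cite{Cerri,Landi} uses only the slices $p\mapsto\max_jw_j(p_j-c_j)$ with $0<w_j\le1$. An edit distance cannot detect a permutation $\pi$ of the axes, so we minimize over these.

\begin{cor}\label{cor:grid}
Let $\sigma$ and $\tau$ be the $i$-th diagrams of filtrations $F$ and $G$ over $C$. Suppose $H_iF$ and $H_iG$ are interleaved by the shift $p\mapsto(\min\{p_j+k,N\})_j$, for an integer $k\ge0$. Then
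\[
\tfrac16\min_\pi d_{\mathrm{match}}(\pi_\#\sigma,\tau)\le d_\Pos(\sigma,\tau)\le2k.
\]
\end{cor}
\begin{proof}
The correspondence $\{(p,q):\|p-q\|_\infty\le k\}$ has distortion at most $2k$, and both $\phi$ and $\psi$ equal the shift. Theorem \ref{thm:main} gives the upper bound.

Let $R$ be the relation of a path of length $\ee$. We find a permutation $\pi$ with $|p_j-q_{\pi(j)}|\le2\ee$ for all $j$ and all $(p,q)\in R$. The lower bound then follows from Theorem \ref{thm:matching}. We may assume $N>2\ee$. Since $(0,0)\in R$, related points have sup norms within $\ee$ of each other.

Let $e^j$ be $N$ times the $j$-th basis vector, and choose $(e^j,g^j)\in R$. Some coordinate $\pi(j)$ of $g^j$ is at least $N-\ee>\ee$. For $j\ne l$ we have $(0,g^j\wedge g^l)\in R$, so coordinate $\pi(j)$ of $g^l$ is at most $\ee$. Thus $\pi$ is a permutation, and all coordinates of $g^j$ other than $\pi(j)$ are at most $\ee$. For $(p,q)\in R$, the number $p_j=\|p\wedge e^j\|_\infty$ is within $\ee$ of $\|q\wedge g^j\|_\infty$, which in turn is within $\ee$ of $q_{\pi(j)}$.
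\end{proof}

\end{document}
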